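# Sharp Regularity for an Abstract Elastic System with Non-Commuting Damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much regularity two-sided bounds on the damping guarantee for the abstract elastic system
$$u_{tt}+Bu_t+Au=0,$$
where $A$ is positive definite and self-adjoint, and $B$ is symmetric but need not commute with $A$. If $\rho_1A^\alpha\le B\le\rho_2A^\beta$ with $0<\alpha<1$, the semigroup is of Gevrey class $\delta>\max\{1,\alpha+\beta\}/(2\alpha)$. In the analytic range $\frac12\le\alpha=\beta<1$, which contains the setting of the Chen–Russell conjectures, we obtain an explicit angle of analyticity in terms of $\rho_1,\rho_2$. Both the order and the angle are optimal under a mild condition on the spectrum of $A$. In particular, a damping between structural and Kelvin–Voigt damping need not give an analytic semigroup. We also find all pairs of bounds $f(A)\le B\le g(A)$ that force analyticity.

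## 1. Introduction

Throughout, $H$ is a complex Hilbert space whose inner product $\langle\cdot,\cdot\rangle$ is linear in the first argument, and $A$ is an unbounded self-adjoint operator on $H$ with $\inf\sigma(A)>0$. We study the damped elastic system
$$u_{tt}+Bu_t+Au=0,\qquad u(0)=u_0,\quad u_t(0)=v_0. \tag{1.1}$$
Put $V=\mathcal D(A^{1/2})$ and $a(u,v)=\langle A^{1/2}u,A^{1/2}v\rangle$. The damping $B$ is given by a non-negative Hermitian form $b$, whose domain $W$ is a dense subspace of $V$ and is complete for the inner product $a+b$. We write $b(v)=b(v,v)$. If $B$ is a self-adjoint operator, it is understood that $b(v)=\|B^{1/2}v\|^2$ and $W=V\cap\mathcal D(B^{1/2})$.

The energy space is
$$\mathcal H=V\times H,\qquad \|(u,v)\|_{\mathcal H}^2=a(u,u)+\|v\|^2 .$$
With $U=(u,u_t)$, system (1.1) becomes $U'=\mathcal A_BU$. Here $(u,v)\in\mathcal D(\mathcal A_B)$ and $\mathcal A_B(u,v)=(v,y)$ mean that $u\in V$, $v\in W$, $y\in H$ and
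$$\langle y,\varphi\rangle=-a(u,\varphi)-b(v,\varphi),\qquad\forall\varphi\in W. \tag{1.2}$$
One has $\operatorname{Re}\langle\mathcal A_BU,U\rangle_{\mathcal H}=-b(v)$, and $1-\mathcal A_B$ is onto by the Lax–Milgram lemma in $W$. Hence $\mathcal A_B$ generates a $C_0$-semigroup of contractions.

Let $0<f\le g$ be continuous functions on $\sigma(A)$. We write $B\ge f(A)$ if $W\subseteq\mathcal D(f(A)^{1/2})$ and $b(v)\ge\|f(A)^{1/2}v\|^2$ on $W$. We write $B\le g(A)$ if every $v\in V\cap\mathcal D(g(A)^{1/2})$ lies in $W$ and satisfies $b(v)\le\|g(A)^{1/2}v\|^2$. The following notions of regularity will be used.

**Definition 1.1.** Let $e^{\mathcal At}$ be a $C_0$-semigroup on $\mathcal H$.

(i) Its *angle* $\theta(\mathcal A)$ is the supremum of those $\theta\in(0,\frac\pi2]$ for which it has a holomorphic extension to $|\arg t|<\theta$ that is bounded for $|t|\le1$. If there is no such $\theta$, we set $\theta(\mathcal A)=0$. The semigroup is *analytic* if $\theta(\mathcal A)>0$.

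(ii) It is of *Gevrey class* $\delta>1$ if it is infinitely differentiable for $t>0$ and, for each compact $\mathcal K\subset(0,\infty)$ and each $\eta>0$, there is $C$ with
$$\|\mathcal A^me^{\mathcal At}\|\le C\eta^m(m!)^\delta,\qquad t\in\mathcal K,\ m\ge0 .$$

(iii) It is *eventually differentiable* if $e^{\mathcal At}\mathcal H\subseteq\mathcal D(\mathcal A)$ for some $t>0$.

The subject goes back to Chen and Russell [4]. In 1982 they introduced (1.1), with $B$ comparable to $A^{1/2}$, to model structures whose modes decay at rates proportional to their frequencies, and they made two conjectures on analyticity. These were settled in the work of Huang [8] and of Chen and Triggiani [5, 6]. The latter papers contain the following result.

**Theorem 1.1.** *Let $B$ be self-adjoint with $\rho_1A^\alpha\le B\le\rho_2A^\alpha$, where $0<\rho_1\le\rho_2$. Then $e^{\mathcal A_Bt}$ is analytic if $\frac12\le\alpha\le1$, and of Gevrey class $\delta>\frac1{2\alpha}$ if $0<\alpha<\frac12$.*

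Among later results, the following are closest to ours.

- Further sufficient conditions for analyticity or differentiability were given by K. Liu and Z. Liu [12] in 1997 and by Jacob, Trunk and Winklmeier [10] in 2008. Mugnolo [13] treated dampings at least as strong as $A$, and obtained the angle $\frac\pi2$ for self-adjoint ones.

- In 2017, Jacob, Tretter, Trunk and Vogt [9] derived enclosures for $\sigma(\mathcal A_B)$ from the quadratic numerical range.

- In 2021, Ammari, Shel and Tebou [1] studied two coupled equations with dampings of two different orders. In 2023, Sobrado Suárez [14] proved that a Timoshenko beam with two fractional dampings is of Gevrey class $\delta>\frac{1+\alpha}{2\alpha}$, where $\alpha$ is the smaller order.

- In 2022, Kuang, Liu and Tebou [11] found the optimal Gevrey orders for two equations coupled by a degenerate damping. In their system, raising the order of the damping beyond $\frac12$ lowers the regularity. For matrices, the appearance of weakly damped modes under strong damping is analyzed in [15].

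Theorem 1.1 leaves two questions to which we know no answer in the literature. First, what is the optimal regularity when the lower and upper bounds involve different powers of $A$? Second, what is the optimal angle in the analytic case? The sine of the angle bounds the damping ratio $-\operatorname{Re}z/|z|$ of the high modes from below, and this ratio is what the model of [4] was designed to describe. We answer both questions.

For optimality we sometimes assume that $\sigma(A)$ has no large gaps:
$$\operatorname{dist}(s,\sigma(A))=o(s),\qquad s\to\infty. \tag{G}$$
This holds whenever the eigenvalues of $A$ obey a Weyl law, for example for the Dirichlet Laplacian on a bounded domain and for its positive powers.

**Theorem 1.2.** *Let $0<\alpha\le\beta<\infty$ and $0<\rho_1s^\alpha\le\rho_2s^\beta$ on $\sigma(A)$. Suppose that*
$$\rho_1A^\alpha\le B\le\rho_2A^\beta. \tag{1.3}$$

*(i) If $\alpha=\beta\ge\frac12$ or $\alpha\ge1$, then $e^{\mathcal A_Bt}$ is analytic.*

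*(ii) In all other cases, $e^{\mathcal A_Bt}$ is of Gevrey class $\delta$ for every $\delta>1/\mu(\alpha,\beta)$, where*
$$\mu(\alpha,\beta)=\frac{2\alpha}{\max\{1,\alpha+\beta\}} . \tag{1.4}$$

*Moreover, in case (ii), assume that $\alpha+\beta\le1$, or $\beta\ge1$, or (G) holds. Then some self-adjoint $B$ satisfying (1.3) gives a semigroup that is not of Gevrey class $1/\mu(\alpha,\beta)$.*

**Theorem 1.3.** *Let $\frac12\le\alpha<1$, $0<\rho_1\le\rho_2$ and $\kappa=\rho_1+\rho_2$. Define*
$$\zeta_*=\begin{cases}\dfrac{\rho_1}2,&\alpha=\frac12,\ \ \rho_1\kappa\le8,\\[2mm] 2\sqrt{\dfrac{\rho_1\rho_2-4}{\kappa^2-16}},&\alpha=\frac12,\ \ \rho_1\kappa>8,\\[3mm] \dfrac{2\sqrt{\rho_1\rho_2}}{\kappa},&\frac12<\alpha<1.\end{cases} \tag{1.5}$$
*If $\rho_1A^\alpha\le B\le\rho_2A^\alpha$, then*
$$\theta(\mathcal A_B)\ge\arcsin\zeta_* . \tag{1.6}$$
*When $\alpha=\frac12$, every $z\in\sigma(\mathcal A_B)$ satisfies $\operatorname{Re}z\le-\zeta_*|z|$. If (G) holds, then for each $\alpha,\rho_1,\rho_2$ some self-adjoint $B$ in this class gives equality in (1.6).*

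Note that $\rho_1\kappa\le8$ implies $\rho_1\le2$, while $\rho_1\kappa>8$ implies $\kappa^2\ge4\rho_1\rho_2>16$. Thus $0<\zeta_*\le1$ in every case. Our method also covers bounds that are not powers.

**Theorem 1.4.** *(i) The semigroup is analytic for all $B$ with $f(A)\le B\le g(A)$ if and only if*
$$\inf_{s\in\sigma(A)}f(s)/\sqrt s>0 \tag{1.7}$$
*and there is $L<\infty$ such that, for all $s,s'\in\sigma(A)$ and $0<x_1\le x_2$,*
$$[x_1,x_2]\subseteq[f(s),g(s)]\cap\Big[\frac{s'}{g(s')},\frac{s'}{f(s')}\Big]\quad\Longrightarrow\quad x_2\le Lx_1. \tag{1.8}$$

*(ii) If $\inf_{\sigma(A)}f(s)/s>0$, then every $B\ge f(A)$ gives an analytic semigroup. Otherwise, some self-adjoint $B\ge f(A)$ gives a semigroup that is not eventually differentiable.*

Theorem 1.2(i) and the first sentence of Theorem 1.4(ii) are essentially known [5, 13], and are included to complete the classification. The remaining statements have the following consequences.

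- Structural damping $B=A^{1/2}$ and Kelvin–Voigt damping $B=A$ both give analytic semigroups. Yet for every $A$ as above, the bounds $\rho_1A^{1/2}\le B\le\rho_2A$ guarantee Gevrey class $\delta>\frac32$ and no more. Example 4.3 shows this for a system of differential equations with constant coefficients.

- For $\alpha<\frac12$, the Chen–Triggiani order $\frac1{2\alpha}$ survives when the upper bound is relaxed to $A^{1-\alpha}$. Under (G), no higher power is allowed.

- Under (G), the optimal angle tends to zero as $\rho_2\to\infty$ with $\rho_1$ fixed. A lower bound $B\ge A^\alpha$ with $\alpha<1$ does not, on its own, guarantee even eventual differentiability.

The table summarizes what (1.3) guarantees. Under (G), every entry is optimal.

| Region | Regularity | Angle |
|---|---|---|
| $\alpha<\frac12$, $\alpha+\beta\le1$ | Gevrey class $\delta>\frac1{2\alpha}$ | $0$ |
| $\alpha<\min\{1,\beta\}$, $\alpha+\beta>1$ | Gevrey class $\delta>\frac{\alpha+\beta}{2\alpha}$ | $0$ |
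| $\frac12\le\alpha=\beta<1$ | analytic | $\arcsin\zeta_*$ |
| $\alpha\ge1$ | analytic | $\frac\pi2$ (see [13]) |

In Section 2 we reduce the three theorems to a statement about resolvents and a statement about eigenvalues. Section 3 derives the resolvent estimates from a single multiplier inequality. Section 4 constructs the dampings that show their sharpness.

## 2. Proof of the Main Results

We begin with two standard criteria. The Gevrey criterion in (i) is due to Taylor [16], and (i) is stated in this form in [7, Lemma 2.1]. Part (ii) is the generation theorem for holomorphic semigroups [2, Section 3.7], applied to translates of $\mathcal A$.

**Lemma 2.1.** *Let $\mathcal A$ generate a contraction semigroup on a Hilbert space.*

*(i) Let $0<\mu\le1$. Suppose that $i\lambda\in\rho(\mathcal A)$ for real $\lambda$ of large modulus, and that*
$$\limsup_{|\lambda|\to\infty}|\lambda|^\mu\|(i\lambda-\mathcal A)^{-1}\|<\infty. \tag{2.1}$$
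*Then $e^{\mathcal At}$ is analytic if $\mu=1$, and of Gevrey class $\delta>1/\mu$ if $\mu<1$.*

*(ii) Let $0<\theta_0\le\frac\pi2$. Then $\theta(\mathcal A)\ge\theta_0$ if and only if, for each $\theta\in(0,\theta_0)$, the resolvent exists and is $O(|z|^{-1})$ for large $z$ with $|\arg z|\le\frac\pi2+\theta$.*

Sharpness will be read off from sequences in the spectrum, as in Hao, Liu and Yong [7, Corollary 2.2]. We need a version of that argument which includes the endpoint order.

**Corollary 2.2.** *Let $\mathcal A$ be as above, and let $z_n$ be approximate eigenvalues of $\mathcal A$ with $|z_n|\to\infty$.*

*(i) If $-\operatorname{Re}z_n/|z_n|\to\zeta$, then $\theta(\mathcal A)\le\arcsin\zeta$.*

*(ii) If $|\operatorname{Re}z_n|\le L|z_n|^\mu$ with $0<\mu<1$, then $e^{\mathcal At}$ is not of Gevrey class $1/\mu$.*

*(iii) If $|z_n|e^{t\operatorname{Re}z_n}\to\infty$ for every $t>0$, then $e^{\mathcal At}$ is not eventually differentiable.*

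*Proof.* Part (i) follows from Lemma 2.1(ii).

Let $\|U_j\|=1$ and $(z-\mathcal A)U_j\to0$. Then $e^{\mathcal At}U_j-e^{zt}U_j\to0$. If $e^{\mathcal At}$ maps into $\mathcal D(\mathcal A^m)$, the operators $\mathcal A^le^{\mathcal At}$, $l\le m$, are bounded, and induction on $l$ gives $\mathcal A^le^{\mathcal At}U_j-z^le^{zt}U_j\to0$. Hence
$$|z_n|^me^{t\operatorname{Re}z_n}\le\|\mathcal A^me^{\mathcal At}\|. \tag{2.2}$$
Taking $m=1$ proves (iii).

For (ii), take $t=1$ and $m=\lfloor|z_n|^\mu\rfloor$, so that $(m!)^{1/\mu}\le|z_n|^m$. If the semigroup were of Gevrey class $1/\mu$, then (2.2) would give $e^{-L(m+1)}\le C\eta^m$. This fails for $\eta<e^{-L}$ and large $n$. $\square$

The next two theorems are proved in Sections 3 and 4.

**Theorem 2.3.** *(i) If (1.3) holds with $0<\alpha\le\beta$ and $\alpha<1$, then $\mathcal A_B$ satisfies the hypothesis of Lemma 2.1(i) with $\mu=\mu(\alpha,\beta)$.*

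*(ii) The same is true with $\mu=1$ if $B\ge cA$ for some $c>0$, or if $f(A)\le B\le g(A)$ and (1.7)–(1.8) hold.*

*(iii) Let $B$ be as in Theorem 1.3 and let $0<\zeta_0<\zeta_*$. There are $C$ and $R\ge0$ such that*
$$z\in\rho(\mathcal A_B),\quad\|(z-\mathcal A_B)^{-1}\|\le C|z|^{-1}\qquad\text{whenever }|z|>R,\ |\operatorname{Re}z|\le\zeta_0|z|.$$
*If $\alpha=\frac12$, one may take $R=0$.*

**Theorem 2.4.** *In each case below there are a self-adjoint $B$ obeying the relevant bounds and approximate eigenvalues $z_n$ of $\mathcal A_B$, with $|z_n|\to\infty$, that have the stated property.*

*(i) In the sharpness statement of Theorem 1.2: $\operatorname{Re}z_n=-L|z_n|^{\mu(\alpha,\beta)}$ for a constant $L$.*

*(ii) If (1.7) or (1.8) fails: $\operatorname{Re}z_n/|z_n|\to0$.*

*(iii) If $\inf_{\sigma(A)}f(s)/s=0$ and only $B\ge f(A)$ is required: $|z_n|e^{t\operatorname{Re}z_n}\to\infty$ for all $t>0$.*

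*(iv) In Theorem 1.3, if (G) holds and $\zeta_*<1$: $-\operatorname{Re}z_n/|z_n|\to\zeta_*$.*

*Proof of Theorems 1.2–1.4.* For $\alpha<1$ we have $\mu(\alpha,\beta)\le1$, with equality exactly when $\alpha=\beta\ge\frac12$. For $\alpha\ge1$, (1.3) implies $B\ge cA$. Hence the regularity assertions in Theorems 1.2 and 1.4 follow from Theorem 2.3(i)–(ii) and Lemma 2.1(i).

On $\operatorname{Re}z>\zeta_0|z|$, dissipativity bounds the resolvent by $(\zeta_0|z|)^{-1}$. Together with Theorem 2.3(iii) and Lemma 2.1(ii), this gives (1.6) and the spectral inclusion for $\alpha=\frac12$.

If $\zeta_*=1$, equality in (1.6) is automatic. All other assertions of sharpness and necessity follow from Theorem 2.4 and Corollary 2.2. $\square$

## 3. Estimates on the Resolvent

This section proves Theorem 2.3. We write a point of the open upper half-plane as
$$z=r(-\zeta+i\xi),\qquad r>0,\quad|\zeta|<1,\quad\xi=\sqrt{1-\zeta^2},$$
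and set
$$w(s)=w_z(s)=-z-\frac sz=\zeta\Big(r+\frac sr\Big)+i\xi\Big(\frac sr-r\Big). \tag{3.1}$$
For $v,\varphi\in V$, the expression $\langle w(A)v,\varphi\rangle$ stands for $-z\langle v,\varphi\rangle-z^{-1}a(v,\varphi)$. By (1.2), the equation $(z-\mathcal A_B)(u,v)=(0,G)$ says that $u=v/z$, $v\in W$ and
$$b(v,\varphi)=\langle w(A)v,\varphi\rangle+\langle G,\varphi\rangle,\qquad\forall\varphi\in W. \tag{3.2}$$

The first lemma reduces the resolvent estimate to a bound for $\|v\|$ in (3.2). It rests on the balance between kinetic and potential energy; compare [7, Lemma 3.2].

**Lemma 3.1.** *Let $\Omega$ be a connected subset of $\{\operatorname{Im}z>0\}$ that meets $\{\operatorname{Re}z>0\}$, and let $M:\Omega\to(0,\infty)$ be continuous. Suppose that, for $z\in\Omega$ and $G\in H$, every solution $v\in W$ of (3.2) satisfies $\|v\|\le M(z)\|G\|$. Then for all $z\in\Omega$ we have $z,\bar z\in\rho(\mathcal A_B)$ and*
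$$\|(\bar z-\mathcal A_B)^{-1}\|=\|(z-\mathcal A_B)^{-1}\|\le2M(z)+\frac3{\operatorname{Im}z}. \tag{3.3}$$

*Proof.* Put $J(u,v)=(u,-v)$, $\Pi(u,v)=v$ and $\mathcal R(z)=(z-\mathcal A_B)^{-1}$. By (1.2), the number
$$\langle\mathcal A_BU,JU\rangle_{\mathcal H}=2\operatorname{Re}a(u,v)+b(v)$$
is real. Hence $J\mathcal A_B$ is symmetric, that is, $J\mathcal A_BJ\subseteq\mathcal A_B^*$. Both of these operators generate contraction semigroups, so they coincide. Thus $\rho(\mathcal A_B)$ is invariant under conjugation, and $\mathcal R(z)^*=J\mathcal R(\bar z)J$.

Let $z\in\rho(\mathcal A_B)$ be non-real and let $U=(u,v)=\mathcal R(z)F$. Then
$$\operatorname{Im}\langle F,JU\rangle_{\mathcal H}=(\operatorname{Im}z)\big(\|U\|_{\mathcal H}^2-2\|v\|^2\big),$$
which gives
$$\|\mathcal R(z)F\|_{\mathcal H}\le\sqrt2\,\|\Pi\mathcal R(z)F\|+|\operatorname{Im}z|^{-1}\|F\|_{\mathcal H}. \tag{3.4}$$

Now let $z\in\Omega\cap\rho(\mathcal A_B)$. By hypothesis,
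$$\|\Pi\mathcal R(\bar z)\Pi^*\|=\|\Pi\mathcal R(z)\Pi^*\|\le M(z).$$
Applying (3.4) at $\bar z$ to $F=\Pi^*G$, we get
$$\|\Pi\mathcal R(z)\|=\|\mathcal R(\bar z)\Pi^*\|\le\sqrt2M(z)+(\operatorname{Im}z)^{-1}.$$
A second application of (3.4) gives (3.3) on $\Omega\cap\rho(\mathcal A_B)$.

The resolvent norm tends to infinity as $z$ approaches the spectrum, so this set is closed in $\Omega$. It is also open in $\Omega$ and non-empty. Hence it equals $\Omega$. $\square$

Let $\nu_v$ be the spectral measure of $A$ at $v$, so that $\nu_v(\sigma(A))=\|v\|^2$. Taking $\varphi=v$ in (3.2) gives
$$b(v)=\int\operatorname{Re}w\,d\nu_v+\operatorname{Re}\langle G,v\rangle,\qquad\Big|\int\operatorname{Im}w\,d\nu_v\Big|\le\|G\|\,\|v\|. \tag{3.5}$$
Given $f\le g$, define
$$h(s)=h_z(s)=|w(s)|^2-\big(f(s)+g(s)\big)\operatorname{Re}w(s)+f(s)g(s). \tag{3.6}$$
Thus $h(s)<0$ exactly when $w(s)$ lies in the open disk with diameter $[f(s),g(s)]$. For $\varepsilon>0$, put
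$$k=f-\operatorname{Re}w+\frac{|w-f|^2}{g-f+\varepsilon}=\frac{h-\varepsilon(\operatorname{Re}w-f)}{g-f+\varepsilon}. \tag{3.7}$$
The next lemma eliminates $B$ from (3.2).

**Lemma 3.2.** *Let $f(A)\le B\le g(A)$ and $\varepsilon>0$. Every solution $v\in W$ of (3.2) satisfies*
$$\int k\,d\nu_v\le\|G\|\,\|v\|+\varepsilon^{-1}\|G\|^2. \tag{3.8}$$
*In particular, if $k\ge c\varepsilon$ on $\sigma(A)$ with $0<c\le1$, then $\|v\|\le\frac2{c\varepsilon}\|G\|$.*

*Proof.* The form
$$b_0(v,\varphi)=b(v,\varphi)-\langle f(A)^{1/2}v,f(A)^{1/2}\varphi\rangle$$
is non-negative on $W$. By (3.2), for every $\varphi\in W$,
$$\begin{aligned}2\operatorname{Re}\langle(w-f)(A)v,\varphi\rangle&=2\operatorname{Re}b_0(v,\varphi)-2\operatorname{Re}\langle G,\varphi\rangle\\&\le b_0(v)+b_0(\varphi)+\varepsilon\|\varphi\|^2+\varepsilon^{-1}\|G\|^2 .\end{aligned}$$
Choose
$$\varphi=\Big(\mathbf 1_{[0,n]}\frac{w-f}{g-f+\varepsilon}\Big)(A)\,v,\qquad\text{and put}\quad I_n=\int_{[0,n]}\frac{|w-f|^2}{g-f+\varepsilon}\,d\nu_v .$$
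This $\varphi$ has bounded spectral support, so it lies in $W$. The left-hand side above equals $2I_n$, and $B\le g(A)$ gives $b_0(\varphi)+\varepsilon\|\varphi\|^2\le I_n$. Using (3.5), we obtain
$$I_n\le b_0(v)+\varepsilon^{-1}\|G\|^2\le\int(\operatorname{Re}w-f)\,d\nu_v+\|G\|\,\|v\|+\varepsilon^{-1}\|G\|^2 .$$
The last integral converges absolutely because $v\in W$. Letting $n\to\infty$ gives (3.8).

If $k\ge c\varepsilon$ and $G=0$, then $v=0$. If $G\ne0$, the number $X=\varepsilon\|v\|/\|G\|$ satisfies $cX^2\le X+1$, so $X\le2/c$. $\square$

*Proof of Theorem 2.3.* In Cases 1–3 we apply Lemma 3.1 to
$$\Omega=\{z:\ \operatorname{Re}z\ge0,\ \operatorname{Im}z\ge|z|/2,\ |z|\ge1\}.$$
It suffices to prove $\|v\|\le Cr^{-\mu}\|G\|$ there. Write $x=x(s)=s/r^2$. On $\Omega$ we have $\operatorname{Re}w\le0$ and $\operatorname{Im}w=(x-1)\operatorname{Im}z$. Therefore (3.7) and (3.5) give
$$k\ge f+\frac{r^2(1-x)^2}{4(g+\varepsilon)}, \tag{3.9}$$
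$$\|v\|^2\le\int x\,d\nu_v+\frac2r\|G\|\,\|v\|. \tag{3.10}$$

*Case 1. Let (1.3) hold with $\alpha<1$.* Take $f=\rho_1s^\alpha$, $g=\rho_2s^\beta$ and $\varepsilon=r^\mu$, where $\mu=\mu(\alpha,\beta)$. By (1.4),
$$\mu\le1,\qquad\mu\le2\alpha,\qquad\mu(\alpha+\beta)\le2\alpha .$$
If $s\ge r^2/2$ or $s^\alpha\ge\varepsilon$, then $k\ge f\ge\rho_1\varepsilon/2$. For all other $s$, we have $(1-x)^2\ge\frac14$ and
$$\varepsilon(g+\varepsilon)\le\rho_2\varepsilon^{(\alpha+\beta)/\alpha}+\varepsilon^2\le(\rho_2+1)r^2 .$$
Then (3.9) gives $k\ge\varepsilon/(16(\rho_2+1))$. Lemma 3.2 now yields $\|v\|\le Cr^{-\mu}\|G\|$.

*Case 2. Let $B\ge cA$.* By (3.5),
$$cr^2\int x\,d\nu_v\le b(v)\le\|G\|\,\|v\|.$$
Since $r\ge1$, (3.10) gives $\|v\|\le(2+c^{-1})r^{-1}\|G\|$. No upper bound on $B$ is used here.

*Case 3. Let $f(A)\le B\le g(A)$, with (1.7)–(1.8).* Say $f(s)\ge\rho\sqrt s$. Take $\varepsilon=r$, and fix $c>0$ with
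$$c\le\min\{\rho/2,\,1/16\},\qquad(16c)^{-2}>L.$$
We claim that, for each $z\in\Omega$,
$$\text{either}\quad k\ge cr\ \text{ on }\sigma(A),\qquad\text{or}\quad k\ge crx\ \text{ on }\sigma(A). \tag{3.11}$$
Suppose instead that $k(s)<cr$ and $k(s')<crx'$ for some $s,s'\in\sigma(A)$, where $x=s/r^2$ and $x'=s'/r^2$.

From $\rho r\sqrt x\le f(s)<cr$ we get $x<\frac14$, so $(1-x)^2>\frac12$. By (3.9), $g(s)+r>r/(8c)$. Hence
$$f(s)<cr,\qquad g(s)>\frac r{16c}.$$

From $\rho r\sqrt{x'}\le f(s')<crx'$ we get $x'>4$, so $(1-x')^2>x'^2/2$. By (3.9), $g(s')+r>rx'/(8c)$, and so $g(s')>rx'/(16c)$. Hence
$$\frac{s'}{g(s')}<16cr,\qquad\frac{s'}{f(s')}>\frac rc .$$

Both intervals in (1.8) therefore contain $[16cr,\ r/(16c)]$, contrary to the choice of $c$. This proves (3.11).

Under the first alternative, Lemma 3.2 applies directly. Under the second, (3.8) and (3.10) give
$$cr\|v\|^2\le(1+2c)\|G\|\,\|v\|+r^{-1}\|G\|^2 .$$
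In both cases $\|v\|\le Cr^{-1}\|G\|$. This completes parts (i) and (ii).

*Case 4. Let $\rho_1A^\alpha\le B\le\rho_2A^\alpha$ with $\frac12\le\alpha<1$.* Now take
$$\Omega=\{r(-\zeta+i\xi):\ r>R,\ |\zeta|\le\zeta_0\},$$
where $R=0$ if $\alpha=\frac12$, and $R\ge1$ is chosen below if $\alpha>\frac12$. By (3.1) and (3.6),
$$\omega:=s^{-\alpha}w(s)=X(\zeta-i\xi)+Y(\zeta+i\xi),\qquad X=rs^{-\alpha},\quad Y=r^{-1}s^{1-\alpha}, \tag{3.12}$$
$$h(s)=s^{2\alpha}P(\omega),\qquad P(\omega)=|\omega|^2-\kappa\operatorname{Re}\omega+\rho_1\rho_2 . \tag{3.13}$$
We first show that all values of $\omega$, for $z\in\Omega$ and $s>0$, lie in a closed set $E$ on which $P>0$.

*Subcase 1: $\alpha=\frac12$.* Write $X=e^{-\tau}$ and $Y=e^\tau$. Then $\omega=2\zeta\cosh\tau+2i\xi\sinh\tau$, and
$$P(\omega)=Q(\cosh\tau),\qquad Q(y)=4y^2-2\kappa\zeta y+4\zeta^2-4+\rho_1\rho_2 . \tag{3.14}$$
The parabola $Q$ has its minimum at $y=\kappa\zeta/4$. If $\rho_1\kappa\le8$, then $\zeta<\rho_1/2$ and $\kappa\zeta/4<1$, so
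$$Q(\cosh\tau)\ge Q(1)=(\rho_1-2\zeta)(\rho_2-2\zeta)>0 .$$
If $\rho_1\kappa>8$, then
$$Q(\kappa\zeta/4)=\tfrac14(\kappa^2-16)(\zeta_*^2-\zeta^2), \tag{3.15}$$
which is positive for $|\zeta|\le\zeta_0$. Let $E$ be the image of $\mathbb R\times[-\zeta_0,\zeta_0]$ under $(\tau,\zeta)\mapsto\omega$. It is closed because $|\omega|\ge2|\sinh\tau|$.

*Subcase 2: $\alpha>\frac12$.* On the closed cone $E_0=\{|\operatorname{Re}\omega|\le\zeta_0|\omega|\}$ we have
$$P(\omega)\ge|\omega|^2-\kappa\zeta_0|\omega|+\rho_1\rho_2>0,$$
because $\kappa^2\zeta_0^2<4\rho_1\rho_2$. So $E_0$ is at a positive distance from the compact set $\{P\le0\}$.

Both summands in (3.12) lie in $E_0$. Moreover, $X\le r^{1-2\alpha}$ if $s\ge r^2$, and $Y\le r^{1-2\alpha}$ if $s\le r^2$. Hence, for large $R$, the set $E=\{\omega:\operatorname{dist}(\omega,E_0)\le R^{1-2\alpha}\}$ has the required properties.

In both subcases, $P(\omega)/(1+|\omega|)^2$ is continuous and positive on $E$, and tends to $1$ at infinity. So there is $c\in(0,1]$ such that
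$$h(s)\ge cN^2,\qquad N:=s^\alpha+|w(s)| .$$
If $s\le r^2/2$, then $|w(s)|\ge|r-s/r|\ge r/2$. If $s>r^2/2$, then $s^\alpha\ge r/2$. Thus $N\ge r/2$ in all cases.

Take $\varepsilon=cr/4$, so that $\varepsilon\le cN/2$. The second expression in (3.7) gives
$$k\ge\frac{cN^2-\varepsilon N}{(\rho_2+1)N}\ge\frac{cN}{2(\rho_2+1)}\ge\frac\varepsilon{\rho_2+1}.$$
By Lemma 3.2, $\|v\|\le Cr^{-1}\|G\|$. Since $\operatorname{Im}z\ge r\sqrt{1-\zeta_0^2}$ on $\Omega$, Lemma 3.1 gives part (iii). $\square$

**Remark 3.3.** Let $A$ be the square of the Dirichlet Laplacian on a bounded open set, and let $c(\cdot)\ge0$ be bounded and measurable. Theorem 1.2 shows that the hinged plate
$$u_{tt}+\Delta^2u-\Delta u_t+\Delta(c\,\Delta u_t)=0$$
is of Gevrey class $\delta>\frac32$, with no condition on the smoothness or support of $c$. If $\rho_1\le c\le\rho_2$, Theorem 1.3 shows that every mode of
$$u_{tt}+\Delta^2u-\operatorname{div}(c\nabla u_t)=0$$
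has damping ratio at least $\zeta_*$.

## 4. Construction of Eigenvalues

We now prove Theorem 2.4. In some cases a commuting damping suffices. If $B=f(A)$ and $s\in\sigma(A)$, then each root of
$$z^2+f(s)z+s=0 \tag{4.1}$$
is an approximate eigenvalue of $\mathcal A_B$. To see this, test with $(u_j,zu_j)$, where $u_j$ is a unit vector with spectral support in $[s-\frac1j,s+\frac1j]$. When $f(s)<2\sqrt s$, the roots satisfy $|z|=\sqrt s$ and $\operatorname{Re}z=-f(s)/2$.

In the other cases we couple two separate parts of $\sigma(A)$. Call a triple $(z,s,s')$ *admissible* if $\operatorname{Im}z>0$, $s,s'\in\sigma(A)$ and
$$s<|z|^2<s',\qquad h_z(s)<0,\qquad h_z(s')<0 .$$

**Lemma 4.1.** *Let $(z_n,s_n,s_n')$ be admissible with $s_n\to\infty$. Then there is a self-adjoint $B$ with $f(A)\le B\le g(A)$ such that a subsequence of $(z_n)$ consists of eigenvalues of $\mathcal A_B$.*

*Proof.* Put $p=(f+g)/2$ and $d=(g-f)/2$, so that $h=|w-p|^2-d^2$. Pass to a subsequence with $s_{n+1}>s_n'+2$.

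Choose compact neighborhoods $S_n$ of $s_n$ and $S_n'$ of $s_n'$ in $\sigma(A)$, of radius at most one, that lie strictly on either side of $|z_n|^2$ and on which $h_{z_n}<0$. In particular, $d>0$ on them. The spectral subspaces $H_n$ of $S_n\cup S_n'$ are mutually orthogonal.

Fix $n$ and write $w=w_{z_n}$. By (3.1), $\operatorname{Im}w$ is negative on $S_n$ and positive on $S_n'$. Both sets have non-zero spectral projections. So there is $u_n\in H_n\setminus\{0\}$ with $\int\operatorname{Im}w\,d\nu_{u_n}=0$. In $H_n$, define
$$\psi=d(A)^{1/2}u_n,\qquad\chi=d(A)^{-1/2}(w-p)(A)u_n .$$
Then $\langle\chi,\psi\rangle$ is real and $0<\|\chi\|\le\|\psi\|$.

Let $\gamma=\|\chi\|/\|\psi\|$ and $e=\psi-\gamma^{-1}\chi$. On $H_n$, take $K_n=\gamma I$ if $e=0$. Otherwise take the scaled Householder reflection
$$K_n=\gamma\Big(I-2\frac{\langle\cdot,e\rangle}{\|e\|^2}\,e\Big).$$
In either case $K_n$ is a self-adjoint contraction. Since $2\langle\psi,e\rangle=\|e\|^2$, we have $K_n\psi=\chi$. Therefore
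$$B_n=p(A)+d(A)^{1/2}K_n\,d(A)^{1/2}$$
is a bounded self-adjoint operator on $H_n$, with $f(A)\le B_n\le g(A)$ there and $B_nu_n=w(A)u_n$.

Let $B$ be the orthogonal sum of the $B_n$ and of $f(A)$ on $(\bigoplus H_n)^\perp$. This operator is self-adjoint and obeys the required bounds. Its form domain contains all vectors with bounded spectral support, so $W$ is dense in $V$. Finally, $(z_n^2+z_nB+A)u_n=0$, so $(u_n,z_nu_n)$ is an eigenvector of $\mathcal A_B$. $\square$

For small $\zeta$, the following test is convenient.

**Lemma 4.2.** *Let $z=r(-\zeta+i\xi)$ with $0<\zeta<1$, and put $m(s)=r+s/r$. Then $h_z(s)<0$ whenever*
$$2f(s)\le\zeta m(s),\qquad\zeta g(s)\ge4m(s). \tag{4.2}$$

*Proof.* We have $\operatorname{Re}w=\zeta m$ and $|\operatorname{Im}w|\le m$. Hence
$$h=(\operatorname{Im}w)^2-(\zeta m-f)(g-\zeta m)\le m^2-\frac{\zeta m}2\cdot\frac{3m}\zeta<0.\qquad\square$$

*Proof of Theorem 2.4.* Once $r_n$ and $\zeta_n$ have been chosen, we put $z_n=r_n(-\zeta_n+i\sqrt{1-\zeta_n^2})$. The symbol $\sim$ means that the ratio tends to one.

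*Case 1: part (i).* Here $\mu=\mu(\alpha,\beta)<1$. If $\alpha+\beta\le1$, then $\mu=2\alpha$, and we use (4.1) with $B=\rho_1A^\alpha$.

Otherwise $\alpha+\beta>1$, $\alpha<\beta$, $\alpha<1$ and $\mu=2\alpha/(\alpha+\beta)$. Fix $L>\max\{2\rho_1,4/\rho_2\}$, take $s_n\in\sigma(A)$ with $s_n\to\infty$, and set
$$r_n=s_n^{(\alpha+\beta)/2},\qquad\zeta_n=Lr_n^{\mu-1},\qquad\gamma=\frac{2-\mu}{1-\alpha}.$$
Note that $\zeta_n\to0$, and that $\gamma>2$ because $\mu<2\alpha$. If $\beta<1$, use (G) to choose $s_n'\in\sigma(A)$ with $s_n'\sim r_n^\gamma$. If $\beta\ge1$, choose any $s_n'\in\sigma(A)$ with $s_n'\ge r_n^\gamma$.

Then $s_n/r_n^2\to0$ and $s_n'/r_n^2\to\infty$, so $m(s_n)\sim r_n$ and $m(s_n')\sim s_n'/r_n$. Since $s_n^\alpha=r_n^\mu$ and $s_n^\beta=r_n^{2-\mu}$,
$$\frac{2f(s_n)}{\zeta_nm(s_n)}\to\frac{2\rho_1}L<1,\qquad\frac{\zeta_ng(s_n)}{4m(s_n)}\to\frac{L\rho_2}4>1 .$$
At the second point,
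$$\frac{2f(s_n')}{\zeta_nm(s_n')}\sim\frac{2\rho_1}L\Big(\frac{r_n^\gamma}{s_n'}\Big)^{1-\alpha},\qquad\frac{\zeta_ng(s_n')}{4m(s_n')}\sim\frac{L\rho_2}4\,r_n^\mu(s_n')^{\beta-1}.$$
The first of these quantities has upper limit less than one. The second tends to infinity. This is clear if $\beta\ge1$, and for $\beta<1$ it follows from
$$\mu-\gamma(1-\beta)=\frac{2(\beta-\alpha)(\alpha+\beta-1)}{(\alpha+\beta)(1-\alpha)}>0 .$$
Thus (4.2) holds at both points for large $n$. Lemma 4.1 gives eigenvalues with $\operatorname{Re}z_n=-L|z_n|^\mu$.

*Case 2: part (ii).* If (1.7) fails, there are $s_n\in\sigma(A)$ with $f(s_n)/\sqrt{s_n}\to0$. Since $f$ is positive and continuous, $s_n\to\infty$, and we use (4.1).

Now let $f(s)\ge\rho\sqrt s$, and suppose that (1.8) fails. Then there are $s_n,s_n'\in\sigma(A)$, $r_n>0$ and $\Lambda_n\to\infty$ such that both intervals in (1.8) contain $[r_n/\Lambda_n,\Lambda_nr_n]$. Since $g/f$ is bounded on bounded subsets of $\sigma(A)$, we have $s_n\to\infty$. Also,
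$$\rho\sqrt{s_n}\le r_n/\Lambda_n,\qquad\Lambda_nr_n\le\sqrt{s_n'}/\rho,$$
so $s_n<r_n^2<s_n'$ for large $n$.

It follows that $r_n\le m(s_n)\le2r_n$ and $s_n'/r_n\le m(s_n')\le2s_n'/r_n$. At both points, therefore, $f\le m/\Lambda_n$ and $g\ge\Lambda_nm/2$. With $\zeta_n=\Lambda_n^{-1/2}$, condition (4.2) holds once $\Lambda_n\ge64$, and Lemma 4.1 applies.

*Case 3: part (iii).* Here $f(s)/s\to0$ along a sequence in $\sigma(A)$ that tends to infinity. Put $s_0'=0$. Given $s_{n-1}'$, choose $s_n\in\sigma(A)$ with $s_n>s_{n-1}'+1$. Then choose
$$r_n>\max\big\{\sqrt{s_n},\ 2f(s_n),\ ne^{nf(s_n)}\big\},\qquad\zeta_n=2f(s_n)/r_n .$$
Finally, choose $s_n'\in\sigma(A)$ with $s_n'>r_n^2$ and $2f(s_n')\le\zeta_ns_n'/r_n$. The first inequality of (4.2) then holds at $s_n$ and at $s_n'$.

These points are distinct and tend to infinity. Hence there is a continuous $g\ge f$ for which the second inequality also holds at all of them. Lemma 4.1 gives $B\ge f(A)$ and eigenvalues with
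$$|z_n|e^{t\operatorname{Re}z_n}\ge ne^{(n-2t)f(s_n)}\to\infty .$$

*Case 4: part (iv).* If $\alpha=\frac12$ and $\rho_1\kappa\le8$, use (4.1) with $B=\rho_1A^{1/2}$.

In the remaining cases, fix $\zeta\in(\zeta_*,1)$ and let $z=r(-\zeta+i\xi)$. We shall find admissible triples $(z,s,s')$ for all large $r$, with $s\to\infty$ as $r\to\infty$. It then suffices to take $\zeta_n\downarrow\zeta_*$, choose $r_n$ so that $s_n\ge n$, and apply Lemma 4.1.

*Subcase 1: $\alpha=\frac12$ and $\rho_1\kappa>8$.* By (1.5),
$$(\kappa^2-16)(\kappa^2\zeta_*^2-16)=4(\rho_1\kappa-8)(\rho_2\kappa-8)>0 .$$
Hence $\kappa\zeta/4=\cosh\tau_0$ for some $\tau_0>0$. By (G), choose $s,s'\in\sigma(A)$ with
$$s\sim r^2e^{-2\tau_0},\qquad s'\sim r^2e^{2\tau_0}.$$
By (3.14)–(3.15), at both points $P(\omega)\to\frac14(\kappa^2-16)(\zeta_*^2-\zeta^2)<0$.

*Subcase 2: $\alpha>\frac12$.* Put $x_0=\sqrt{\rho_1\rho_2}$. By (G), choose $s,s'\in\sigma(A)$ with
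$$s\sim(r/x_0)^{1/\alpha},\qquad s'\sim(x_0r)^{1/(1-\alpha)}.$$
Then $s/r^2\to0$ and $s'/r^2\to\infty$. In (3.12), the pair $(X,Y)$ tends to $(x_0,0)$ at $s$ and to $(0,x_0)$ at $s'$. At both points,
$$P(\omega)\to2x_0^2-\kappa\zeta x_0=\kappa x_0(\zeta_*-\zeta)<0 .$$

In both subcases, (3.13) shows that $(z,s,s')$ is admissible for large $r$. $\square$

The dampings of Lemma 4.1 are built from the spectral resolution of $A$. The next example shows that the loss of analyticity also occurs for differential operators.

**Example 4.3.** Let $H$ be the space of pairs of mean-zero $L^2$ functions on $\mathbb R/2\pi\mathbb Z$. Take $A=\operatorname{diag}(\partial_x^4,\partial_x^8)$, $W=V$ and
$$b(v)=\|\partial_xv_1\|^2+\|\partial_x^2v_2\|^2+\|\partial_x^2v_1+\partial_x^3v_2\|^2 .$$
Then $A^{1/2}\le B\le3A$. On the Fourier mode $e^{inx}$, $n\ge1$, the eigenvalues are the roots of
$$\big(z^2+(n^2+n^4)z+n^4\big)\big(z^2+(n^4+n^6)z+n^8\big)-n^{10}z^2=0 .$$
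With $z=n^3y$ and $q=y+y^{-1}$, this becomes
$$q^2+n^{-1}(1+n^2)^2q+3n^2-1+n^{-2}=0 .$$
For large $n$ both roots are real, and one of them is $\sim-n^3$. By Vieta's formula, the other is $\sim-3/n$. For this root, $|y|=1$ and $\operatorname{Re}y=q/2$. Thus there are eigenvalues with
$$|z_n|=n^3,\qquad\operatorname{Re}z_n\sim-\tfrac32n^2 .$$
By Theorem 1.2 and Corollary 2.2(ii), the semigroup is of Gevrey class $\delta$ if and only if $\delta>\frac32$.

**Remark 4.4.** For $\alpha=\frac12$ and $\rho_1=2$, formula (1.5) reads $\zeta_*=\sqrt{8/(\rho_2+6)}$. It is known that for non-commuting matrices the inequality $B\ge2A^{1/2}$ does not rule out oscillating modes [3]. Theorem 1.3 gives the exact lower bound for the damping ratio of such modes in our setting.

We end by noting the scope of the optimality statements. They concern the full class of dampings that obey the given bounds. A particular damping may be more regular, and we do not claim that the worst order or angle is attained by the scalar coefficients of Remark 3.3.
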